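\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{secondtheorem}{Second Main Theorem}
\newtheorem*{definitionno}{Definition}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ack{{\mathcal A}}
\newcommand\w{{\mathbf w}}

\begin{document}
\title{Piecewise affine convex Hamiltonians:\\ uniqueness of the flow and its Ackermann modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fictitious play in a zero-sum game induces a Hamiltonian differential inclusion, and van Strien showed that for generic games this inclusion has a unique continuous flow. We give a necessary and sufficient condition for uniqueness which applies to every convex piecewise affine Hamiltonian, and so to the characteristics on any convex polytope. When the condition fails, no choice of solutions is continuous. We then ask how continuous the flow is. On a polytope in $\R^{2d}$, the precision needed in the initial condition is bounded by level $d-1$ of the Ackermann hierarchy; for $d=2$ the flow is H\"older. This is optimal up to a constant factor in the level: for $d\ge 9k$ there are polytopes with a unique continuous flow for which level $k$ does not suffice.
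\end{abstract}

\section{Introduction}
Let $M$ be an $n\times n$ zero-sum game whose Nash equilibrium is unique and completely mixed. On pairs of probability vectors, van Strien \cite{vS} considered the Hamiltonian
\begin{equation}\label{eq:game}
H(p,q)=\max_i\,(Mq)_i-\min_j\,(p'M)_j
\end{equation}
and the symplectic form $\sum a_{ij}\,dp_i\wedge dq_j$ given by a matrix $A$. The vector field is discontinuous and multivalued. His main theorem states that for generic $(M,A)$ it has a unique continuous flow on the positive level sets. In this paper we determine exactly when this happens, in a much larger class, and we estimate the modulus of continuity from both sides.

Let $V$ be a symplectic vector space of dimension $2d$. We describe its structure by an invertible skew map $J\colon V^*\to V$, and write $\{f,g\}=f(Jg)$ for linear forms $f,g$. Let $H$ be convex and piecewise affine, i.e.\ the maximum of finitely many affine functions. Its subdifferentials $\partial H(x)$ are polytopes in $V^*$, and we study the absolutely continuous solutions of
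\begin{equation}\label{eq:incl}
\dot x\in J\,\partial H(x).
\end{equation}
The main example is the \emph{gauge} of a convex polytope $K$ with $0$ in its interior, the positively homogeneous function with $K=\{H\le1\}$. The solutions on $\partial K$ are the \emph{characteristics} of $K$. If the origin is placed at the Nash equilibrium, then \eqref{eq:game} is a gauge, with $d=n-1$.

\begin{definitionno}[Equilibria and balanced elements]
An element $f$ of a polytope $F\subset V^*$ is an \emph{equilibrium} of $F$ if $\{g,f\}\le0$ for all $g\in F$. It is \emph{balanced} if $\{g,f\}=0$ for all $g\in F$.
\end{definitionno}

\begin{maintheorem}
For a convex piecewise affine $H$ the following are equivalent.
\begin{enumerate}
\item No $\partial H(x)$ has two balanced elements.
\item Every $\partial H(x)$ has exactly one equilibrium.
\item Exactly one solution of \eqref{eq:incl} passes through each point.
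\item There is a continuous map $(t,x)\mapsto\phi_t(x)$ on $\R\times V$ such that each curve $t\mapsto\phi_t(x)$ is a solution with $\phi_0(x)=x$.
\end{enumerate}
In this case each orbit is a polygonal line with finitely many corners in bounded time. For the gauge of a polytope $K$, these conditions hold whenever the symplectic form has maximal rank on every face of $K$. So for every $K$ they hold for an open dense set of forms of full measure.
\end{maintheorem}

When these conditions hold we call $H$, or $K$, \emph{well-posed}. For a gauge, homogeneity allows one to test 3 and 4 on $\partial K$ alone.

\subsection{How continuous is the flow?}
The \emph{sensitivity} $S_K(u)$ of a well-posed polytope is the least $S\ge1$ such that
$$x,y\in\partial K,\quad |x-y|\le 1/S,\quad 0\le t\le1\qquad\Longrightarrow\qquad|\phi_tx-\phi_ty|\le1/u .$$
The Ackermann functions are $\Ack_1(n)=2n$ and $\Ack_{k+1}(n)=\Ack_k^{\,n}(1)$, where the exponent denotes iteration. Thus $\Ack_2(n)=2^n$ and $\Ack_3(n)$ is a tower of $n$ twos. We say that a function has \emph{level $1$} if it is bounded by a polynomial, and \emph{level $k\ge2$} if it is bounded by a fixed iterate of $\Ack_k$ (with arguments rounded up).

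\begin{secondtheorem}\mbox{}
\begin{enumerate}
\item For every well-posed polytope $K\subset\R^{2d}$, $d\ge2$, the sensitivity $S_K$ has level $d-1$.
\item If $k\ge2$ and $d\ge9k$, there is a well-posed polytope $K\subset\R^{2d}$ such that $S_K$ eventually exceeds every fixed iterate of $\Ack_k$.
\end{enumerate}
\end{secondtheorem}

So the flow is H\"older in $\R^4$, and in $\R^6$ it has a modulus of continuity $C/\log\cdots\log(1/\delta)$. In general the worst level grows linearly with the dimension. Each of these flows has a primitive recursive sensitivity, but no primitive recursive function bounds them all, even asymptotically.

\subsection{Relationship to game theory}
For \eqref{eq:game} with $A=M$, the Main Theorem says that the flow is unique if and only if every submatrix of $M$ has a unique Nash equilibrium. There is a similar criterion for each $A$, see Corollary~\ref{cor:games}. The sensitivity of an $n\times n$ game has level $n-2$. Hence $3\times3$ games have H\"older flows, whereas generic $4\times4$ games in a certain open set do not. The polytopes in part 2 of the Second Main Theorem are not of the special form \eqref{eq:game}.

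\subsection{Relationship with other papers}
The closest work is \cite{vS}, from which we take the idea of describing the flow near a singular point by a subgame. Its theorem is also the starting point of \cite{OvS}. Conservation of $H$ is standard for convex Hamiltonian inclusions \cite{Cl}, and corresponds to the decay of the duality gap in fictitious play \cite{Ha}.

For polytopes in $\R^4$ without Lagrangian $2$-faces, Chaidez and Hutchings \cite{CH} proved that their Reeb cone is a ray. In our language this cone is generated by the vectors $Jf$ with $f$ an equilibrium. Uniqueness of characteristics on such polytopes is due to Naugle, as reported in \cite[Section 1]{Ma}. So for polytopes in $\R^4$ the sufficiency of our condition is known. We know of no earlier criterion for arbitrary polytopes in higher dimensions, and of no earlier global modulus of continuity for these flows.

The induction over faces in our upper bound resembles Robinson's induction over subgames \cite{Ro}. General piecewise constant vector fields climb the arithmetical hierarchy as the dimension grows \cite{AM,Bo}. This relies on orbits with infinitely many corners in finite time, which the Main Theorem excludes here. Our lower bound borrows two ideas from computation: reading instructions from a horseshoe \cite{Mo}, and computing and uncomputing recursively in boundedly many registers \cite{Be,BC}.

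\subsection{The organization of this paper}
Section~\ref{sec:unique} proves the Main Theorem and Section~\ref{sec:upper} the upper bound. The lower bound takes Sections~\ref{sec:program}--\ref{sec:amp}. Its mechanism is that an orbit passing a singular face at distance $r$ sees the transverse dynamics run for time $1/r$. We arrange many such passages at increasing distances, each enlarging the separation left by the previous one. Section~\ref{sec:games} returns to games.

\subsection{Notation and terminology}
We use the maximum norm in canonical coordinates. Positive constants $c,C$ may change from line to line. For a polytope $F\subset V^*$ put $h_F(v)=\max_{f\in F}f(v)$, and let $F^v$ be the face where this maximum is attained. A \emph{canonical pair} $(q,p)$ has $\{q,p\}=1$, so that a smooth Hamiltonian $Q$ gives $\dot q=Q_p$, $\dot p=-Q_q$. We write $[Q]$ for the time-one map of a quadratic Hamiltonian, and $G^+=\max(G,0)$.

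\section{Local games and uniqueness of the flow}\label{sec:unique}
The right hand side of \eqref{eq:incl} is bounded and upper semicontinuous with compact convex values. Hence solutions exist for all time, and locally uniform limits of solutions are solutions \cite[Chapter 2]{AC}.

Along a solution $H$ is constant. Indeed, for almost every $t$ we have $\dot x(t)=Jg$ with $g\in\partial H(x(t))$. The function $s\mapsto H(x(s))-g(x(s))$ is minimal at $s=t$, so $\frac{d}{dt}H(x(t))=\{g,g\}=0$.

If $F=\partial H(x)$, then for small $v$
\begin{equation}\label{eq:local}
H(x+v)=H(x)+h_F(v),\qquad \partial H(x+v)=F^v .
\end{equation}
In particular every face of a subdifferential is a subdifferential.

We use Tucker's theorem \cite{Tu}: for a real skew-symmetric matrix $B$ there is a vector $a\ge0$ with $Ba\le0$ and with all entries of $a-Ba$ positive.

\begin{lemma}\label{lem:eq}
Every polytope $F\subset V^*$ has an equilibrium. If it has two, then some face of $F$ has two balanced elements. If it has only one and this is balanced, then it lies in the relative interior of $F$, and the bracket is nondegenerate on the span of $F-F$.
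\end{lemma}
\begin{proof}
Let $g_i$ be the vertices and apply Tucker's theorem to $B_{ij}=\{g_i,g_j\}$. After normalizing $a$, the point $f=\sum a_ig_i$ is an equilibrium.

If $f'\ne f$ is another one, then $\{f,f'\}=0$ by skew-symmetry. So both lie in the face $\{g\in F:\{g,f+f'\}=0\}$. On this face the two nonpositive numbers $\{g,f\}$, $\{g,f'\}$ add up to zero, so $f$ and $f'$ are balanced in it.

If $f$ is balanced, then $Ba=0$. Hence $a>0$ and $f$ is in the relative interior. A nonzero $g$ in the kernel of the bracket on the span of $F-F$ would give further balanced elements $f+\epsilon g$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F=\partial H(x)$. A solution starting at $x$ satisfies $x(t)=x+tJf_t$ for small $t>0$, where $f_t$ is an equilibrium of $F$.
\end{lemma}
\begin{proof}
By \eqref{eq:local} the velocity lies in $JF$ for small $t$, so $x(t)=x+tJf_t$ with $f_t\in F$. Conservation of $H$ and \eqref{eq:local} give $h_F(Jf_t)=0$.
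\end{proof}

\begin{proof}[Proof of the Main Theorem]
Conditions 1 and 2 are equivalent by Lemma~\ref{lem:eq}. Under 2, Lemma~\ref{lem:local} gives forward uniqueness, and shows that each solution is affine on an interval to the right of any time. Condition 1 is unchanged when $J$ is replaced by $-J$, so the same holds backwards. This proves 3 and the statement about corners. By the Arzel\`a--Ascoli theorem, 3 implies 4.

Suppose 1 fails. Among the sets $F=\partial H(x)$ with two balanced elements choose one of least dimension. Its balanced elements form the intersection of $F$ with a linear subspace, so two of them, $f_1\ne f_2$, lie in proper faces $F^{v_1}$, $F^{v_2}$. All elements of $F$ vanish on $Jf_i$. Hence there is $t_0>0$ such that for all small $\epsilon>0$ we have $\partial H=F^{v_i}$ along the segment
$$x+\epsilon v_i+tJf_i,\qquad 0\le t\le t_0 .$$
By minimality and Lemma~\ref{lem:eq}, $f_i$ is the only equilibrium of $F^{v_i}$. So this segment is the only forward solution from its initial point. Letting $\epsilon\to0$ shows that 4 fails.

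Finally let $H$ be a gauge. The only balanced element of $\partial H(0)$ is $0$. Let $x\in\partial K$ lie in the relative interior of a face with tangent space $T$. Then $F=\partial H(x)$ spans the annihilator of $T$, and $J$ maps the kernel of the bracket on this span onto the kernel of the symplectic form on $T$. If the rank is maximal, this kernel is at most a line. Since $f(x)=1$ on $F$, such a line meets $F$ at most once. Maximal rank on finitely many subspaces excludes only a proper algebraic set of forms.
\end{proof}

\section{An upper bound for the sensitivity}\label{sec:upper}
Functions of a given level are closed under sums, products and composition. If a nondecreasing function $G$ has level $k$, then
\begin{equation}\label{eq:iterate}
T\mapsto G^{\lceil C(1+T)\rceil}(T+C)\quad\text{has level }k+1 .
\end{equation}
For $k=1$ this function is at most doubly exponential, and for $k\ge2$ it is at most $\Ack_{k+1}(C'(1+T))$.

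Let $K$ be well-posed and let $P$ be a face of $\partial H(0)$, possibly all of it. Then $h_P$ is well-posed, and its flow satisfies $\phi_{\lambda t}(\lambda x)=\lambda\phi_t(x)$ for $\lambda>0$. Let $R_P(T)\in[1,\infty]$ be the least $R$ such that, for all $x,y\in V$,
$$|x-y|\le1/R\quad\Longrightarrow\quad|\phi_tx-\phi_ty|\le1\quad\text{for }0\le t\le T.$$
Let $L$ be the subspace on which all elements of $P$ agree, and let $\rho(x)$ be the distance from $x$ to $L$. Let $f_+$ and $f_-$ be the equilibria of $P$ for $J$ and $-J$.

\begin{lemma}\label{lem:anchor}
For all $x$ and all $t\ge0$ we have $|\phi_{\pm t}x-x\mp tJf_\pm|\le C\rho(x)$.
\end{lemma}
\begin{proof}
Let $s\in L$ be nearest to $x$. Since $h_P(v+s)=h_P(v)+h_P(s)$ and $h_P$ is conserved,
$$h_P(\phi_tx-x)\le h_P(\phi_tx-s)+h_P(s-x)=h_P(x-s)+h_P(s-x)\le C\rho(x).$$
Write $\phi_tx-x=tJf$ with $f\in P$. On $P$ the piecewise affine function $f\mapsto h_P(Jf)$ is nonnegative and vanishes only at $f_+$, so it is at least $c|f-f_+|$. Hence $t|f-f_+|\le C\rho(x)$. The backward estimate is the same.
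\end{proof}

\begin{lemma}\label{lem:split}
Let $\dim P>0$, and suppose $\rho\ge r>0$ along an orbit segment of duration $T$. Then the segment can be cut into $m\le C(1+T/r)$ pieces such that, on the $cr$-neighbourhood of each piece, $h_P=h_F$ for some proper face $F$ of $P$. If $f_+$ is not balanced, one can take $m\le C$.
\end{lemma}
\begin{proof}
Near $x\notin L$ we have $h_P=h_{P^x}$, and $P^x\ne P$. Such an identity is invariant under dilations and under translations by $L$. By compactness of the unit sphere of $V/L$, there is therefore $c>0$ such that $h_P$ equals some $h_F$, $F\neq P$, on the ball of radius $2c\rho(x)$ about any $x\notin L$. Since speeds are bounded, the first claim follows.

Suppose $f_+$ is not balanced. Then neither is $f_-$, since a balanced element is an equilibrium for both signs. Hence the faces $F_\pm=P^{\pm Jf_\pm}$ are proper. We may increase $r$ to the minimum of $\rho$ on the segment, attained at time $t_0$. By Lemma~\ref{lem:anchor}, at time $t_0\pm t$ the orbit is within $Cr$ of $L\pm tJf_\pm$. So $h_P=h_{F_\pm}$ on the ball of radius $r$ about that point, once $t\ge C'r$. These two ends need one piece each. The remaining part has duration at most $2C'r$, and the first claim applies to it.
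\end{proof}

Let $R$ be the maximum of the $R_F$ over the proper faces of $P$, and put $G(u)=uR(u^2)$. By scaling, if $u\ge T$ then for times up to $T$ the flow of each $h_F$ takes distances at most $1/G(u)$ to distances at most $1/u$. Applying this to the pieces in Lemma~\ref{lem:split} one after another gives:
\begin{equation}\label{eq:chain}
\begin{array}{c}\text{if }u\ge 1+T+2/(cr),\text{ an orbit starting within }1/G^m(u)\\ \text{of the given one stays within }1/u\text{ of it along the segment.}\end{array}
\end{equation}

\begin{prop}\label{prop:upper}
If $k\ge1$ and $\dim P\le2k+1$, then $R_P$ has level $k$.
\end{prop}
\begin{proof}
We use induction on $\dim P$. If $P$ is a point, then $R_P=1$. Otherwise fix $r$ so small that, by Lemma~\ref{lem:anchor}, $\rho(x)\le r$ and $|x-y|\le r$ imply $|\phi_tx-\phi_ty|\le1$ for all $t\ge0$. Apply \eqref{eq:chain} until time $T$, or until the first time at which $\rho\le r$ if that is earlier. This gives
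$$R_P(T)\le G^m(T+C).$$
If $f_+$ is not balanced, then $m\le C$ and the level does not increase. If $f_+$ is balanced, then $\dim P=2l$ is even by Lemma~\ref{lem:eq}. For $l\ge2$ the proper faces have level $l-1$, so $R_P$ has level $l$ by \eqref{eq:iterate}.

For $l=1$, Lemma~\ref{lem:eq} shows that the flow is the product of a translation of $L$ and the flow of the gauge $g$ of a polygon in a plane. The latter is $\phi_t(x)=g(x)\gamma(\vartheta(x)+t/g(x))$, where $\gamma$ is the periodic Lipschitz orbit on $\{g=1\}$ and $\vartheta(x)$ is the phase of $x$. It is $C(1+t)$-Lipschitz outside a small invariant neighbourhood of $0$. Hence $R_P(T)\le C(1+T)$.
\end{proof}

\begin{proof}[Proof of part 1 of the Second Main Theorem]
Take $P=\partial H(0)$, so that $h_P=H$ and $L=0$. On $\partial K$ the function $\rho$ is bounded below. So \eqref{eq:chain} with $T=1$ gives $S_K(u)\le G^m(u+C)$ for a fixed $m$. The proper faces of $P$ have dimension at most $2d-1$, so $G$ has level $d-1$.
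\end{proof}

\section{Polytopes with prescribed return maps}\label{sec:program}
Let $Y$ be a symplectic vector space. The \emph{pulse} of a well-posed function $G$ on $Y$ is the map $\Psi_G$ which moves $y$ along the flow of $G$ for the time $G^+(y)$. A \emph{letter} is a pulse or an affine symplectic map. A \emph{word} is a finite string of letters, acting by composition from right to left. We will build a single polytope whose flow performs any word in a given finite alphabet.

\begin{lemma}[Removing bad faces]\label{lem:cut}
Let $K_0$ be a convex polyhedron with $0$ in its interior, and let $\mathcal C\subset\partial K_0$ be compact. If characteristics are locally unique near $\mathcal C$, then some well-posed polytope coincides with $K_0$ near $\mathcal C$.
\end{lemma}
\begin{proof}
Intersect $K_0$ with a large cube. Call a closed face \emph{bad} if the subdifferential $F$ of the gauge along its relative interior has two balanced elements. Each balanced $f$ gives a solution with velocity $Jf$ inside the face, so bad faces miss $\mathcal C$.

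Let $\Phi$ be a maximal bad face. Choose a linear form $\ell_0\le1$ on $K_0$ which equals $1$ exactly on $\Phi$. Intersect with $\{\ell\le1\}$, where $\epsilon>0$ is small and $\ell$ is generic and very close to $(1+\epsilon)\ell_0$. This removes $\Phi$ and changes nothing near $\mathcal C$.

The new facet is not bad. Any other new face is $\Phi'\cap\{\ell=1\}$ for an old face $\Phi'$, and its subdifferential is the convex hull of $\ell$ and the old one, $F$. Let $N$ be the kernel of the bracket on the span of $F$. If $N=0$, the new kernel is a line and the new face is not bad. If $N\ne0$, then $\{N,\ell\}\ne0$ by genericity. So a balanced element $(1-t)f+t\ell$ has $t=0$ and is balanced in $F$.

Thus every bad face now lies in what remains of an old maximal bad face other than $\Phi$. The number of maximal bad faces has dropped, and we repeat.
\end{proof}

If $\mu,\nu$ are affine and $\{\mu,\nu\}=1$, then for either choice of sign
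\begin{equation}\label{eq:six}
\big([\pm\mu^2/2]\,[\pm\nu^2/2]\big)^6=\mathrm{id}.
\end{equation}
Indeed, the product acts on $(\mu,\nu)$ with determinant $1$ and trace $1$, and fixes complementary canonical coordinates.

\begin{lemma}\label{lem:affine}
On a bounded set, any affine symplectic map is a product of pulses of affine functions, each positive at the points where it is applied.
\end{lemma}
\begin{proof}
If $\lambda$ is affine, then $\Psi_{c+\lambda}\Psi_{c-\lambda}=[\lambda^2]$ on $\{|\lambda|<c\}$. By \eqref{eq:six} the semigroup generated by the maps $[\lambda^2]$ is a group. It contains all symplectic transvections, which generate the linear symplectic group, and all translations $[(\lambda+1)^2][-\lambda^2]$.
\end{proof}

\begin{lemma}[A cycle of pulses]\label{lem:cycle}
Let $G_1,\dots,G_s$ be convex piecewise affine functions on $Y$, and $B\subset Y$ a ball. There are a polyhedron $K_0\subset Y\times\R^2$ with $0$ in its interior, a point $w_0\in\R^2$ and a linear form $\lambda$ on $\R^2$ with $\lambda(w_0)=1$, with the following properties.
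\begin{enumerate}
\item Near $B\times\{w_0\}$ the gauge of $K_0$ is $\lambda(w)$.
\item As long as $y\in B$, a characteristic $(y,w)$ returns to $w=w_0$ at time intervals between $1/C$ and $C$.
\item Up to reparametrization, during each turn $y$ follows a solution for $G_j$ for the time $G_j^+(y)$, for $j=1,\dots,s$ in order, and is otherwise constant.
\end{enumerate}
\end{lemma}
\begin{proof}
By adding negative constant functions to the list, assume $s\ge3$. Take a regular $s$-gon $\Pi$ centred at $0$, with vertices numbered in the direction of its flow. At the $j$-th vertex choose affine canonical coordinates $(\tau_j,E_j)$ in which the corner is $E_j+2|\tau_j|\le0$. Let $\Lambda>0$ exceed all $G_j$ on $B$ and at $0$. If $\Pi$ is large, the triangles $\Pi\cap\{E_j\ge-\Lambda\}$ are disjoint and miss $0$ and the midpoints of the sides. Let $w_0$ be the midpoint of the side before the first vertex, and put
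$$K_0=\{(y,w): w\in\Pi,\ E_j(w)+G_j(y)\le0\text{ for all }j\}.$$
Let $y\in B$. Outside the triangles, $y$ is constant and $w$ moves along a side of $\Pi$. Over the $j$-th triangle the boundary is
$$E_j+\max(2|\tau_j|,G_j(y))=0 .$$
This defining function has the same normal cones as the gauge, so it gives the same characteristics up to a bi-Lipschitz change of time. For it $\dot\tau_j=1$, and $\dot y$ is a multiple of an element of $J\partial G_j(y)$. So $G_j(y)$ is constant. Moreover $\dot y\in J\partial G_j(y)$ when $2|\tau_j|<G_j(y)$, and $\dot y=0$ when $2|\tau_j|>G_j(y)$.
\end{proof}

The proof also shows that characteristics are locally unique wherever the relevant $G_j$ has locally unique solutions. Let $D=\mathrm{diag}(2,\frac12)$.

\begin{lemma}[A hyperbolic orbit]\label{lem:clock}
There are a well-posed gauge $g_0$ on $\R^4$, canonical coordinates $(\theta,h,v)$ with $v\in\R^2$, and $c_0>0$, such that
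$$g_0(\theta,h,v)=h,\qquad\phi_t(\theta,h,v)=(\theta+t-nh,\;h,\;D^nv)$$
whenever $n\ge0$ is an integer and $|\theta|,\ |t-nh|,\ |v|,\ |D^nv|\le2c_0h$.
\end{lemma}
\begin{proof}
Write $D$ near $0\in\R^2$ as in Lemma~\ref{lem:affine}, and apply Lemmas~\ref{lem:cycle} and~\ref{lem:cut}. We get a well-posed polytope with a closed orbit through $e=(0,w_0)$ and return map $D$. Rescale it so that the period is $1$. Near $e$ the gauge is a linear form $h$ in $w$. Choose the conjugate form $\theta$ in $w$ with $\theta(e)=0$.

The orbit leaves facets only by crossing codimension-two faces transversally. Crossing from the facet $\{f=1\}$ to $\{f'=1\}$ acts on displacements by the transvection
$$u\mapsto u+\frac{(f'-f)(u)}{\{f',f\}}\,J(f'-f).$$
So $\phi_1$ is affine and symplectic near $e$. By homogeneity $\phi_1(\theta,h,0)=(\theta+1-h,h,0)$. Hence the linear part of $\phi_1$ preserves the $(\theta,h)$-plane and its symplectic complement, the $v$-plane, where it must be the return map $D$. Thus $\phi_h(\theta,h,v)=(\theta,h,Dv)$ near $e$, and by homogeneity on a cone about $e$. Now iterate.
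\end{proof}

\begin{prop}[Performing words]\label{prop:program}
Fix a finite alphabet of letters on $Y$ and a ball $B\subset Y$. There are a well-posed gauge $H$ on $Y\times\R^4$, a linear form $\lambda$ on $\R^4$ and a constant $C$ with the following property. For each $T\ge1$ and each word $\w$ of length at most $T/C$ there is $\zeta\in\R^4$, with $|\zeta|\le C$ and $\lambda(\zeta)=1$, such that the following holds.

Suppose $|\zeta'-\zeta|\le C^{-T}$ and write $\lambda=\lambda(\zeta')\in[\frac12,2]$. Suppose $y/\lambda$ and its successive images under the letters of $\w$ lie in $B$. Then $H(y,\zeta')=\lambda$, and the $Y$-component of $\phi_t(y,\zeta')$ is $\lambda\,\w(y/\lambda)$ for $T\le t\le2T$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:affine}, after enlarging $B$ we may assume that the letters are pulses $\Psi_{G_1},\dots,\Psi_{G_s}$. Let $\Lambda$ bound all $|G_i|$ on $B$. Add a canonical pair $(\alpha,\beta)$ and consider the pulse of $\max(G_i(y),\alpha)$, at points with $y\in B$ and $|\alpha|>\Lambda$. There solutions are unique. If $\alpha<0$, it applies $\Psi_{G_i}$ to $y$ and fixes $(\alpha,\beta)$. If $\alpha>0$, it fixes $y$ and replaces $\beta$ by $\beta-\alpha$. Follow it by the affine symplectic map
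$$(\alpha,\beta)\mapsto(-5\alpha-10\beta-\kappa,\ \alpha/10),\qquad\kappa=15(\Lambda+2),$$
written on a large square as a product of pulses. Do this for $i=1,\dots,s$ in order, and apply Lemma~\ref{lem:cycle} to the whole list, with a large ball.

The successive values of $\alpha$ obey the Lozi recursion
$$\alpha_{k+1}=5|\alpha_k|-\alpha_{k-1}-\kappa,$$
independently of $y$. For any signs $\epsilon_k$, $k\in\Z$, the contraction principle solves $\alpha_k=\epsilon_k(\kappa+\alpha_{k-1}+\alpha_{k+1})/5$ with $|\alpha_k|\le\kappa/3$. Then $\epsilon_k\alpha_k\ge\kappa/15=\Lambda+2$, so the recursion holds. Choose the signs so that the $l$-th turn performs the $l$-th letter to be applied in $\w$, and no other, and later turns perform nothing. Put $\zeta=(\alpha_0,\alpha_{-1}/10,w_0)$.

For the perturbed point use $\phi_t(x)=\lambda\phi_{t/\lambda}(x/\lambda)$, where $t/\lambda\in[T/2,4T]$. If $C$ is large, the word is finished by time $T/2$. Up to time $4T$ there are $O(T)$ steps of the recursion. It is Lipschitz, so for large $C$ the perturbation changes each of these $\alpha_k$ by at most $1$, and the same letters are performed.

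Let $\mathcal C$ be the closure of the union of all these orbit segments in $\partial K_0$. It is compact. Over the triangle belonging to $\max(G_i(y),\alpha)$ we have $|G_i(y)-\alpha|\ge1$ on the segments, since both terms are conserved there. Hence characteristics are locally unique near $\mathcal C$, and Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\section{Very small translations by short words}\label{sec:small}
We need to place an orbit at many prescribed, extremely small distances from a singular face, using a finite alphabet. The length of the words must not depend on these distances.

Let $W=\R^{14}$, with canonical pairs $(\theta,h)$, $(\xi,\eta)$ and $(\psi_i,\sigma_i)$ for $0\le i\le4$. Call $b\in W$ \emph{admissible with parameter} $N=16^a$, where $a\ge1$ is an integer, if
$$h=\frac1N,\qquad\sigma_0=\frac aN,\qquad\sigma_1,\dots,\sigma_4\in\frac1N\Z\cap\Big[-\frac12,\frac12\Big],$$
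and all other coordinates vanish.

\begin{prop}[Reflection]\label{prop:reflect}
There are a word $\mathbf r$ on $W$ and an integer $C_0\ge1$ such that $\mathbf r(b+u)=b-u$ for every admissible $b$ and all $|u|\le2^{-C_0N}$.
\end{prop}
\begin{proof}
Say that a family of linear maps $L_b$ of norm at most $2^{CN}$ is \emph{realized} if one word, independent of $b$, sends $b+u$ to $b+L_bu$ for all $|u|\le2^{-CN}$. Products of realized families are realized. If a fixed quadratic form $Q$ involves none of $h,\sigma_0,\dots,\sigma_4$, then $[Q]$ fixes $b$ and so realizes itself. We must realize $-I$. Below, $D$ acts on $(\xi,\eta)$. Conjugation by a quarter turn of this plane replaces $D$ by $D^{-1}$.

\emph{Step 1: the basic words.} For $\epsilon=\pm1$ let $\mathbf y_i^\epsilon$ be the pulse of $1+g_0(\theta,h,\xi,\eta)+\epsilon\sigma_i$, followed by the map $\psi_i\mapsto\psi_i-\epsilon-\sigma_i$. Write $\sigma_i(b)=m/N$. Near $b$ the pulse lasts $1+h+\epsilon\sigma_i$, so we apply Lemma~\ref{lem:clock} with $n=N+1+\epsilon m$. The word adds $1+\epsilon\sigma_i-(N+\epsilon m)h$ to $\theta$ and $\epsilon h$ to $\psi_i$. That is, for $|u|\le2^{-CN}$,
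\begin{equation}\label{eq:basic}
\mathbf y_i^\epsilon(b+u)=b+\frac\epsilon N\,e_{\psi_i}+\Big[\epsilon h\sigma_i-\frac{N+\epsilon m}2h^2\Big]D^{N+1+\epsilon m}u,
\end{equation}
where $e_{\psi_i}$ is the unit vector in the $\psi_i$-direction. These words commute with all translations in the $\psi$-coordinates, and so do all words in Steps 2--4.

\emph{Step 2: scaling.} Compose $\mathbf y_0^+$ and $\mathbf y_0^-$, conjugating one of them by the quarter turn. The translations in \eqref{eq:basic} cancel, and we realize
$$U_\pm=[-Nh^2]\,D^{\pm2a},\qquad\text{where }2^{2a}=\sqrt N .$$
Quadratic forms in $h$ and $\xi$ commute with each other. So for such a form $Q$,
\begin{equation}\label{eq:scale}
U_+[Q]U_-=\big[-2Nh^2+Q(h,\xi/\sqrt N)\big].
\end{equation}
In particular $[-2Nh^2]$ is realized. Let $\ell$ be a fixed linear form in $\xi,\eta$. Conjugation by $[\pm\theta\ell]$ replaces $h$ by $h+\ell$, so $[-2N(h+\ell)^2]$ is realized.

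\emph{Step 3: inverting the shear.} By \eqref{eq:scale},
\begin{align*}
U_+^2[-2N(h+\xi)^2]U_-^2\cdot U_+[\tfrac32\xi^2]U_-
&=\Big[-6Nh^2-2N\Big(h+\frac\xi N\Big)^2+\frac{3\xi^2}{2N}\Big]\\
&=\Big[-8N\Big(h+\frac\xi{4N}\Big)^2\Big].
\end{align*}
So $[-\mu^2/2]$ and $[-\nu^2/2]$ are both realized, where
$$\mu=4\sqrt N\Big(h+\frac\xi{4N}\Big),\qquad\nu=2\sqrt N\Big(h+\frac\eta2\Big).$$
Since $\{\mu,\nu\}=1$, identity \eqref{eq:six} expresses $[\nu^2/2]$ as a product of these two maps. Conjugating as before, $[2N(h+\ell)^2]$ is realized for each fixed $\ell$.

\emph{Step 4: reflecting $(\theta,h)$.} We can now realize
$$[Nh\xi]=[2N(h+\xi/8)^2]\,[-2N(h-\xi/8)^2],\qquad[h\xi]=U_+^2[Nh\xi]U_-^2\,[2Nh^2]^2 .$$
The map $[h\xi][-2\theta\eta]$ acts on each of the planes $(\theta,\xi)$ and $(h,\eta)$ with determinant $1$ and trace $0$. So its square negates these four coordinates. Negation of $(\xi,\eta)$ realizes itself. Hence some word $\mathbf s$ realizes the map which negates just $\theta$ and $h$.

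\emph{Step 5: reflecting $(\psi_i,\sigma_i)$.} By \eqref{eq:basic}, the word $\mathbf y_i^-\,\mathbf s\,\mathbf y_i^+\,\mathbf s$ realizes $[-2h\sigma_i-Nh^2]D^{2N+2}$; the dependence on $m$ cancels. Multiply this by its conjugate under the quarter turn and by $[2Nh^2]$. This realizes $[-4h\sigma_i]$. The map $[-4h\sigma_i][-\frac12\theta\psi_i]$ has determinant $1$ and trace $0$ on each of the planes $(\theta,\sigma_i)$ and $(h,\psi_i)$. Its square, followed by $\mathbf s$, negates just $\psi_i$ and $\sigma_i$. Combining the seven pairs realizes $-I$.
\end{proof}

\begin{corollary}\label{cor:translate}
Let $b_1,b_2,\dots$ be admissible with parameters $N_j$. Put $\rho_0=1$ and $\rho_j=2^{-C_0N_j}$, and assume $|b_j|\le\rho_{j-1}/4$ for all $j$. Then there are words $\mathbf t_j$ of length at most $C2^j$, in one finite alphabet, such that
$$\mathbf t_j(u)=u+s_j\quad\text{for }|u|\le\rho_{j-1}/2,\qquad\text{where }|s_j-b_j|\le|b_{j+1}| .$$
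All intermediate points lie in a ball independent of $j$.
\end{corollary}
\begin{proof}
Since $\rho_j\le1/N_j\le|b_j|$, the norms $|b_j|$ decrease. Put $s_j=\sum_{i\ge j}2^{j-i}b_i$. Then $s_j=b_j+s_{j+1}/2$ and $|s_{j+1}|\le2|b_{j+1}|$. Let $\mathbf t_1$ be the translation by $s_1$, a single letter, and define
$$\mathbf t_{j+1}=\mathbf t_j\,(-I)\,\mathbf r\,\mathbf t_j .$$
If $|u|\le\rho_j/2$, then $u'=u+s_{j+1}/2$ has norm at most $\rho_j$. The four factors act by
$$u\ \mapsto\ b_j+u'\ \mapsto\ b_j-u'\ \mapsto\ u'-b_j\ \mapsto\ u+s_{j+1}.$$
The last step is valid because $|u'-b_j|\le2|b_j|\le\rho_{j-1}/2$. The length bound follows from the recursion. The fixed word $\mathbf r$ is only applied to points of norm at most $1$, which gives the last claim.
\end{proof}

\section{Amplifiers and the proof of the lower bound}\label{sec:amp}
Let $Z$ be a symplectic vector space with canonical coordinates, among which we single out a pair $(q,p)$. A path \emph{crosses} the cube $\{|z-x|\le\delta\}$ if it lies in this cube and joins the two faces $q=q(x)\pm\delta$.

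\begin{definition}
A letter $\Psi$ on $Z$ with $|\Psi(z)|\le C|z|$ is a \emph{$k$-amplifier} if there are $c\in(0,\frac12]$ and a subspace $Z_0$ of dimension at most $4$ with the following property. For every large integer $n$ there are $x\in Z_0$ and $\delta>0$, with
$$|x|\le C4^{-n},\qquad\delta\le\min\big(4^{-n},\,1/\Ack_k(n)\big),$$
such that $q\circ\Psi$ takes all values in $[-c4^{-n},c4^{-n}]$ on every path crossing the cube $\{|z-x|\le\delta\}$.
\end{definition}

The identity of $\R^2$ is a $2$-amplifier, with $x=0$ and $\delta=4^{-n}$.

\begin{prop}\label{prop:amp}
If $k\ge2$ and $Z$ carries a $k$-amplifier, then a space of dimension $\dim Z+18$ carries a $(k+1)$-amplifier.
\end{prop}
\begin{proof}
Let $\Psi$ be the given amplifier, with its constant $c$. Let $e_1,\dots,e_4$ be a basis of $Z_0$, padded with zero vectors. Put $C_1=C_0+2$ and $C_2=1+2\sum|e_i|$.

\emph{The scales.} Start with a large integer $n_1$. Given $n_j$, let $x_j,\delta_j$ be the data of the amplifier for $n=n_j$. Let $N_j$ be the least power of $16$ with $N_j\ge C_2/\delta_j$, and put $n_{j+1}=C_1N_j$. Let $b_j\in W$ be admissible with parameter $N_j$, with $\sigma_1,\dots,\sigma_4$ within $1/N_j$ of the coefficients of $x_j$. Since $N_j\ge\max(4^{n_j},\Ack_k(n_j))$, we have
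\begin{equation}\label{eq:scales}
n_{m+1}\ge\Ack_{k+1}(m),\qquad|b_j|\le Cn_j4^{-n_j}\le2^{-n_j}.
\end{equation}
As $2^{-n_{j+1}}\le\rho_j/4$, Corollary~\ref{cor:translate} applies.

\emph{One round.} Let $Y=W\times Z$. Call a path in $Y$ \emph{ready at stage $j$} if it lies in $\{|y|\le2^{-n_j}\}$ and $q$ takes all values in $[-c4^{-n_j},c4^{-n_j}]$ on it. Take a path which is ready at stage $j+1$, and write $N=N_j$. We apply four operations, which do not depend on the path.
\begin{enumerate}
\item[(a)] Apply $\mathbf t_j$ to the $W$-component. The path now lies within $2\cdot2^{-C_1N}$ of $(b_j,0)$.

\item[(b)] Apply the pulse of $1+g_0(\theta,h,q,p)$ exactly $l=2C_1+1$ times. By Lemma~\ref{lem:clock} this subtracts $lN(h-1/N)$ from $\theta$ and applies $D^{l(N+1)}$ to $(q,p)$, provided the final value of $|q|$ is at most $c_0/N$. Now
$$2^{l(N+1)}\,c\,4^{-n_{j+1}}\ge c\,2^N\ge c_0/N .$$
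So we can pass to a subpath on which the final $q$ has range exactly $[-c_0/N,c_0/N]$. All other coordinates are within $1/N$ of those of $(b_j,0)$.

\item[(c)] Apply $(q,p)\mapsto(\kappa q,p/\kappa)$ with $\kappa=32C_2/c_0$. Then apply the maps $[\sigma_i\ell_i]$, $1\le i\le4$, where $\ell_i$ is the linear form on $Z$ with $J\ell_i=e_i$. They add $\sum\sigma_ie_i$ to the $Z$-component, and change the $\psi_i$ by $O(4^{-n_j})$. The $Z$-component is now the sum of $x_j$, an error of size at most $C_2/N\le\delta_j$, and a term in the $q$-direction. Since $N\le16C_2/\delta_j$, this last term takes all values in $[-2\delta_j,2\delta_j]$. So along a subpath the $Z$-component crosses the cube $\{|z-x_j|\le\delta_j\}$.

\item[(d)] Apply $\Psi$ to the $Z$-component. Now $q$ takes all values in $[-c4^{-n_j},c4^{-n_j}]$, and the path has norm at most $|b_j|+C4^{-n_j}\le2^{-n_j}$.
\end{enumerate}
Thus a subpath has become ready at stage $j$. Let $\w_m$ be the word which performs these rounds for $j=m,m-1,\dots,1$. It has length at most $C2^m$, and it sends a subpath of any path ready at stage $m+1$ to a path ready at stage $1$. The alphabet, and a ball $B$ containing all intermediate points of this subpath, do not depend on $m$.

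\emph{The new amplifier.} Let $H$ be the gauge on $Z'=Y\times\R^4$ given by Proposition~\ref{prop:program}. Then $\dim Z'=\dim Z+18$. We claim that $\Psi'=\Psi_{1+H}$ is a $(k+1)$-amplifier, with the same pair $(q,p)$ and with $Z_0'=\{0\}\times\R^4$. Conservation of $H$ gives $|\Psi'(z)|\le C|z|$.

For large $n$ put $T=4^n$. The word $\w_n$ has length $O(2^n)$, so the proposition provides a point $\zeta$ for it. By homogeneity,
$$\Psi'(z/T)=\phi_{T+H(z)}(z)/T .$$
Put $\delta=2c\,4^{-n_{n+1}}$. By \eqref{eq:scales} we have $\delta\le1/\Ack_{k+1}(n)$. We also have $\delta\le C^{-T}$ for large $n$, because $\Ack_3(n)/4^n\to\infty$.

Let $(y,\zeta')$ be a path crossing the cube of radius $\delta$ about $(0,\zeta)$. As $\lambda=\lambda(\zeta')\in[\frac12,2]$, the path $y/\lambda$ is ready at stage $n+1$. On a subpath, $H=\lambda$ and the $Y$-component at time $T+H$ is $\lambda\,\w_n(y/\lambda)$. So there $q$ takes all values in $[-c',c']$, with $c'=\frac12c\,4^{-n_1}$. Dividing by $T$ proves the claim, for the cube with centre $(0,\zeta)/T$ and radius $\delta/T$.
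\end{proof}

\begin{proof}[Proof of part 2 of the Second Main Theorem]
By Proposition~\ref{prop:amp} there is a $(k+1)$-amplifier $\Psi$ on a space of dimension $18k-16$. Add idle canonical pairs to reach dimension $2d-4$. Apply Proposition~\ref{prop:program} to the one-letter word $\Psi$, with a fixed $T$ and $\zeta'=\zeta$.

The segment in the $q$-direction through the centre of the $n$-th cube crosses that cube. So the resulting polytope $K$ has two boundary points at distance at most $2/\Ack_{k+1}(n)$ whose time-$T$ images are at least $2c4^{-n}$ apart. Replacing $K$ by $K/\sqrt T$ turns time $T$ into time $1$. Hence
$$S_K(C4^n)\ge\Ack_{k+1}(n)/2\qquad\text{for all large }n .$$
For fixed $m$ we have $\Ack_{k+1}(n)=\Ack_k^{m+1}(\Ack_{k+1}(n-m-1))$, and the inner term exceeds $C4^{n+1}$ for large $n$. As $S_K$ is nondecreasing, $S_K(u)>\Ack_k^m(u)$ for all large $u$.
\end{proof}

\section{Application to zero-sum games}\label{sec:games}
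Let $M$ be an $n\times n$ game with a unique, completely mixed Nash equilibrium, and let $H$ be given by \eqref{eq:game}. Let $A$ be any matrix for which $\sum a_{ij}dp_i\wedge dq_j$ is nondegenerate on the product of the simplices. Regard $r_i=(Mq)_i$ and $c_j=(p'M)_j$ as linear forms on the tangent space, and put
$$\widetilde M_{ij}=\{r_i,-c_j\}.$$
This is the rate of change of the payoff to row $i$ while column $j$ is the best response. For $A=M$ it is $M_{ij}$ minus the value of the game, see \cite[Section 3]{vS}.

\begin{corollary}\label{cor:games}
The flow on the positive level sets of $H$ is unique if and only if every submatrix of $\widetilde M$, as a zero-sum game, has exactly one Nash equilibrium. Otherwise no choice of solutions is continuous. For $n=3$ the condition says that no row or column of $\widetilde M$ has two equal entries. When it holds and $n\ge3$, the sensitivity has level $n-2$.
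\end{corollary}
\begin{proof}
The assumption on $M$ makes the $r_i$ the vertices of an $(n-1)$-simplex with $0$ in its interior, and likewise the $c_j$. So $H$ is a gauge. Its subdifferentials are the sets of forms $f=\sum x_ir_i-\sum y_jc_j$, with probability vectors $x,y$ supported in given nonempty sets of rows and columns. The form $f$ determines $(x,y)$. If $\hat f$ corresponds to $(\hat x,\hat y)$, then
$$\{\hat f,f\}=\hat x'\widetilde My-x'\widetilde M\hat y .$$
So $f$ is an equilibrium exactly when $(x,y)$ is a Nash equilibrium of the submatrix, and the two Main Theorems apply.

In dimension four, the symplectic form can fail to have maximal rank only on a $2$-face. There the subdifferential is an edge, and it has two balanced elements exactly when its endpoints commute. This means that two entries in a row or column of $\widetilde M$ agree.
\end{proof}

For $n=4$ the level $2$ cannot be lowered. To see this we use the fact, described in \cite[Section 7]{vS} and proved in \cite{SvS}, that there is an open set of $3\times3$ games $M_0$, with positive value, whose flow for $A=M_0$ contains a horseshoe. Such a flow has positive topological entropy. By the pigeonhole principle there are $c,\epsilon>0$ such that, for each large $T$, two points at distance at most $e^{-cT}$ become $\epsilon$-separated by time $T$.

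Let $M=A$ be well-posed and close to $\mathrm{diag}(M_0,1)$; its equilibrium is completely mixed. Take a point at which the best responses are exactly the first three rows and the first three columns. For a fixed time $t_0\le1$ near this point, the differences between their payoffs follow the flow of the upper left $3\times3$ block. Inserting the pairs above at scale $t_0/T$ gives $S_K(u)\ge e^{c'u}$ for large $u$. So this flow is not H\"older.

\section{Conclusion}
Uniqueness and continuity of a convex piecewise affine Hamiltonian flow are equivalent to a finite condition on its local games. For polytopes in $\R^{2d}$, the worst sensitivity lies between levels $\lfloor d/9\rfloor$ and $d-1$ of the Ackermann hierarchy. We have not found the exact level for $d\ge4$. Our examples also rely on exact identities, and we have not realized them in the form \eqref{eq:game}.

\begin{question}\mbox{}
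\begin{enumerate}
\item What is the largest level needed in $\R^{2d}$?
\item Do the Hamiltonians \eqref{eq:game} need arbitrarily high levels as $n$ grows?
\item Does level $2$ suffice for almost every polytope, in every dimension?
\end{enumerate}
\end{question}

\end{document}
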